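\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\poly}{\mathrm{poly}}

\title{A Short Proof of Identity Testing and Interpolation\\
  for Sparse Noncommutative Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Arvind, Mukhopadhyay and Srinivasan showed that a noncommutative
  polynomial with $n$ variables, degree at most $d$ and at most $t$
  monomials can be tested for zero, and even reconstructed, from its
  values on matrices in deterministic time $\poly(n,d,t)$. We give a
  simpler proof of the full theorem: for circuits and for black boxes,
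  over every field and every commutative ring with unity.

  We evaluate the polynomial on automata that run Horner's rule at two
  points of a small finite field. Each answer is a table, and the
  terms of the polynomial can be read off the rows of these tables.
  Correctness follows from the bound on the number of roots of a
  univariate polynomial. The proof needs no estimates on primes, no
  recursive search and no commutative interpolation theorem for sparse
  polynomials.
\end{abstract}

\section{Introduction}\label{intro}

In noncommutative polynomial identity testing we must decide whether a
polynomial $f\in\F\{x_1,\ldots,x_n\}$ in noncommuting variables is
zero. The input is an arithmetic circuit for $f$, or a black box that
evaluates $f$ on matrices. Raz and Shpilka \cite{RS05} solved the
problem deterministically for explicitly given formulas, and Bogdanov
and Wee \cite{BW05} gave a randomized test for circuits of polynomial
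degree.

Arvind, Mukhopadhyay and Srinivasan \cite[Theorems 2.8, 2.9 and
3.3]{AMS08} settled the sparse case. If $f$ has degree at most $d$ and
at most $t$ monomials, they test it and reconstruct it in
deterministic time polynomial in $n,d,t$ and the circuit size, if there
is a circuit. Their proof encodes monomials as binary numbers and
isolates one of them modulo a small prime, by counting prime divisors
and applying the prime number theorem. The monomials are then found by
a recursive search over prefixes. This search calls the identity test
at every node and uses two further kinds of automata.

Other routes are now available. One can map $f$ to a sparse
commutative polynomial, as in Forbes and Shpilka \cite{FS13}, and leave
the work to the interpolation algorithm of Klivans and Spielman
\cite{KS01}. This is carried out, for free group algebras, in
\cite{ACDM19}. The recent hitting points for noncommutative formulas
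and branching programs \cite{OAI26,BLM26,Lu26} also apply to sparse
polynomials, but they solve a much harder problem and have longer
proofs. Lakhani and Mukhopadhyay \cite{LM26} give one tuple of
$t\times t$ integer matrices at which no nonzero complex polynomial
with at most $t$ monomials vanishes, whatever its degree. As a test in
characteristic zero this is stronger than the theorem of \cite{AMS08},
and we do not improve on it. That statement covers neither
reconstruction nor positive characteristic, and it cannot hold over a
finite field (Remark~\ref{degree}).

In this paper we prove the whole theorem with one family of automata
and one elementary lemma (Lemma~\ref{rows}). The simplification comes
from separating \emph{all} the monomials at once and reading them from
the output, instead of isolating one monomial and searching for it.
This removes the prefix search and its auxiliary automata. It also
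makes the queries independent of the answers. The states of our
automata come from an auxiliary finite field, so we need no facts about
primes and no case distinction on the coefficient ring.

The ingredients have earlier sources. Substituting the transition
matrices of an automaton for the variables is the method of
\cite{AMS08}. Separating strings by evaluating them as polynomials is
Reed--Solomon fingerprinting, used by Kautz and Singleton \cite{KS64}
for superimposed codes and by Klivans and Spielman \cite{KS01} for
sparse polynomials. Two further devices come from commutative sparse
interpolation: recognizing a collision-free image as one with the most
terms (Garg and Schost \cite{GS09}), and following a term through
several images by keeping one hash fixed while a second varies (Arnold,
Giesbrecht and Roche \cite{AGR13}). Our contribution is to realize all
of these in a single automaton, which gives the short proof below.

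\section{Sparse Noncommutative Identity Testing and Interpolation}
\label{main}

We begin with an informal account. The letters of a monomial $w$ are
taken as the coefficients of a univariate polynomial $h_w$ over a small
field. An automaton can compute two values $h_w(a)$ and $h_w(b)$ while
it reads $w$. Evaluating $f$ on this automaton drops the coefficient of
$w$ into row $h_w(a)$ and column $h_w(b)$ of a table. For a suitable
$a$, each monomial has a row to itself. If we keep this $a$ and vary
$b$, the one nonzero entry of that row moves through the values of
$h_w$, and so reveals $w$.

\subsection{Preliminaries}\label{prelim}

Let $R$ be a commutative ring with unity, for instance any field. We
are given positive integers $n,d,t$, and the input polynomial is
\[
  f=\sum_{w\in W}c_w\,w\ \in\ R\{x_1,\ldots,x_n\},\qquad c_w\neq 0.
\]
Here $W$ is an unknown set of at most $t$ words in $x_1,\ldots,x_n$,
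each of length at most $d$. The empty word is allowed.

A \emph{black box} for $f$ returns $f(M_1,\ldots,M_n)$ for any
$k\times k$ matrices $M_i$ over $R$, at a cost polynomial in $n$ and
$k$. An operation or zero test in $R$ counts as one step. A circuit $C$
for $f$ simulates the black box: evaluating it gate by gate takes
$O(|C|k^3)$ steps, whatever the degree and sparsity at its inner gates.

Let $q$ be the least power of $2$ that exceeds $n+dt^2$, and let $K$ be
the field with $q$ elements. We can build $K$ in time $\poly(q)$, using
trial division to find an irreducible polynomial of degree $\log_2q$
over $\F_2$. This field only supplies names for states and is unrelated
to $R$. Fix distinct nonzero elements $\lambda_1,\ldots,\lambda_n\in K$,
and a set $B\subseteq K$ of size $d$ with $0\in B$.

For a word $w=x_{i_1}x_{i_2}\cdots x_{i_k}$ put
\[
  h_w(y)=\lambda_{i_1}y^{k-1}+\lambda_{i_2}y^{k-2}+\cdots+\lambda_{i_k}
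  \ \in\ K[y],
\]
with $h_w=0$ for the empty word. As the $\lambda_i$ are distinct and
nonzero, the coefficients of $h_w$, from the leading one downwards,
spell out $w$. Thus the polynomials $h_w$, $w\in W$, are distinct, and
they have degree less than $d$.

\subsection{The output of a polynomial on a Horner automaton}
\label{output}

For $a,b\in K$, the \emph{Horner automaton} $A_{a,b}$ has state set
$K^2$ and start state $(0,0)$. On the letter $x_i$ it makes the move
\[
  (r,s)\ \longmapsto\ (ar+\lambda_i,\ bs+\lambda_i).
\]
Since $h_{wx_i}(y)=y\,h_w(y)+\lambda_i$, a word $w$ leads from $(0,0)$
to $(h_w(a),h_w(b))$.

Let $M_i$ be the $q^2\times q^2$ matrix over $R$ whose $(\sigma,\tau)$
entry is $1$ if $x_i$ moves state $\sigma$ to state $\tau$, and $0$
otherwise. Row $(0,0)$ of $f(M_1,\ldots,M_n)$ has one entry for each
state $(r,s)$. We arrange these entries in a $q\times q$ \emph{table}
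$T_{a,b}$, with rows indexed by $r$ and columns by $s$. One evaluation
of $f$ yields this table.

Row $(0,0)$ of a product $M_{i_1}\cdots M_{i_k}$ has a $1$ at the state
reached on $x_{i_1}\cdots x_{i_k}$ and zeros elsewhere. Summing over
the terms of $f$ gives
\begin{equation}\label{table}
  T_{a,b}(r,s)\ =\sum_{\substack{w\in W\\ h_w(a)=r,\ h_w(b)=s}} c_w .
\end{equation}

\subsection{Separating the monomials}\label{separate}

\begin{definition}
  A point $a\in K$ is \emph{separating} if the values $h_w(a)$,
  $w\in W$, are pairwise distinct.
\end{definition}

\begin{lemma}\label{rows}
  A separating point exists. Moreover, for all $a,b\in K$:
  \begin{itemize}
  \item[(1)] If $a$ is separating, then $T_{a,b}$ has exactly $|W|$
    nonzero rows, namely the rows $h_w(a)$ for $w\in W$. The only
    nonzero entry of row $h_w(a)$ is $c_w$, in column $h_w(b)$.
  \item[(2)] If $a$ is not separating, then $T_{a,b}$ has fewer than
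    $|W|$ nonzero rows.
  \end{itemize}
\end{lemma}

\begin{proof}
  For distinct $v,w\in W$, the nonzero polynomial $h_v-h_w$ has fewer
  than $d$ roots. So at most $d\binom{t}{2}<q$ points fail to be
  separating.

  By (\ref{table}), a word $w\in W$ contributes only to the entry in
  row $h_w(a)$ and column $h_w(b)$, and it contributes $c_w\neq0$. If
  $a$ is separating, no two words share a row, which gives (1).
  Otherwise the words occupy fewer than $|W|$ rows, which gives (2).
\end{proof}

\subsection{Testing for zero}\label{test}

Compute the $q$ tables $T_{a,0}$, $a\in K$, and answer ``zero'' exactly
when all of them vanish. If $f=0$, they do. If $f\neq0$, then by
Lemma~\ref{rows} one of them has $|W|\geq1$ nonzero rows. The test
makes $q\leq 2(n+dt^2)$ evaluations on matrices of dimension $q^2$, so
we have the following.

\begin{theorem}\label{pit}
  Let $R$ be a commutative ring with unity, and let
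  $f\in R\{x_1,\ldots,x_n\}$ have degree at most $d$ and at most $t$
  monomials. Whether $f=0$ can be decided deterministically in time
  $\poly(n,d,t)$ from a black box for $f$, and in time
  $\poly(|C|,n,d,t)$ from a circuit $C$ for $f$.
\end{theorem}

\subsection{Recovering the polynomial}\label{interpolate}

Algorithm~\ref{alg} reconstructs $f$ from the tables.

\begin{algorithm}[ht]
\caption{Reading $f$ from its tables}\label{alg}
\begin{algorithmic}[1]
  \State Compute $T_{a,b}$ for all $a\in K$ and $b\in B$.
  \State Choose $a$ for which $T_{a,0}$ has the largest number of
    nonzero rows.
  \For{each nonzero row $r$ of $T_{a,0}$}
    \State For each $b\in B$, let $s_b$ be the column of the nonzero
      entry in row $r$ of $T_{a,b}$.
    \State Find $h\in K[y]$ of degree less than $d$ with $h(b)=s_b$
      for all $b\in B$.
    \State Output the word spelled by $h$, with coefficient
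      $T_{a,0}(r,s_0)$.
  \EndFor
\end{algorithmic}
\end{algorithm}

By Lemma~\ref{rows}, the maximum in line 2 is $|W|$, and only
separating points attain it. Hence the chosen $a$ is separating, and
part (1) of the lemma applies. The loop runs once for each $w\in W$,
with $r=h_w(a)$. In that round $s_b=h_w(b)$ for every $b\in B$, and
$T_{a,0}(r,s_0)=c_w$. The polynomials $h$ and $h_w$ have degree less
than $d$ and agree at $d$ points, so they are equal. The round
therefore outputs $w$ with coefficient $c_w$.

The algorithm makes $qd$ evaluations on matrices of dimension $q^2$.
It then scans the tables and applies Lagrange's formula over $K$ at
most $t$ times. This proves the main theorem.

\begin{theorem}\label{interp}
  Let $R$ be a commutative ring with unity, and let
  $f\in R\{x_1,\ldots,x_n\}$ have degree at most $d$ and at most $t$
  monomials. All monomials of $f$ and their coefficients can be
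  computed deterministically in time $\poly(n,d,t)$ from a black box
  for $f$, and in time $\poly(|C|,n,d,t)$ from a circuit $C$ for $f$.
\end{theorem}

\begin{remark}
  The queries are $0$-$1$ matrices that depend only on $n,d,t$. Placing
  them along a block diagonal gives a single query, the same for every
  $R$, whose answer determines $f$. Outside the evaluation of $f$, the
  algorithm does no arithmetic in $R$. It only tests entries for zero
  and copies them.
\end{remark}

\begin{remark}\label{degree}
  Over a finite field, no fixed tuple of matrices detects all nonzero
  sparse polynomials of unbounded degree. Indeed $M_1^j=M_1^k$ for some
  $j<k$, and then $x_1^k-x_1^j$ vanishes at the tuple. So a tuple that
  works over all fields has to depend on $d$.
\end{remark}

\end{document}
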